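\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Forb}{\mathsf{Forb}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{The coproductive configurations in Priestley spaces\\ are the acyclic ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a finite poset, and let $\Forb(P)$ be the class of bounded distributive lattices whose Priestley space contains no copy of $P$. We prove that $\Forb(P)$ is first-order axiomatizable if and only if the Hasse diagram of $P$ has no cycle. When $P$ is connected, this is also the exact condition for $\Forb(P)$ to be closed under products. This settles a problem of Ball, Pultr and Sichler, who proved sufficiency for connected $P$, and necessity for several classes of posets. Facchini, Finocchiaro and Gran constructed an effective descent morphism from a partial order onto any preorder. We show that every finite preorder $P$ with a cycle receives such a morphism from a finite poset containing no copy of $P$, and that the morphism can be made to withstand any prescribed number of colours. The corresponding classification for closure algebras is obtained as well.
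\end{abstract}

\noindent\textbf{Keywords:} Priestley spaces, distributive lattices, forbidden configurations, preorders, effective descent morphisms, ultraproducts.

\noindent\textbf{2020 Mathematics Subject Classification:} 06D50, 06A07, 03C20, 18B35, 06E25.

\section*{Introduction}

Priestley duality \cite{Pri,DP} relates bounded distributive lattices and Priestley spaces by an equivalence
\begin{equation}\label{duality}
\Spec\colon \mathsf{DLat}^{\mathrm{op}}\longrightarrow \mathsf{Pries}.
\end{equation}
The points of $\Spec(L)$ are the prime filters of $L$, ordered by inclusion. Several classical properties of $L$ say that some finite pattern is absent from this order. For instance, $L$ is Boolean when there is no chain with two elements, and it has Krull dimension less than $n$ when there is no chain with $n+1$ elements. These properties can also be expressed by first-order sentences about the elements of $L$. We determine all the finite patterns for which this happens.

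A \emph{copy} of a preordered set $P$ in a preordered set $X$ is an injective map $f\colon P\to X$ such that $p\le q$ if and only if $f(p)\le f(q)$. If there is none, $X$ is \emph{$P$-free}. For a non-empty finite poset $P$, let $\Forb(P)$ be the class of lattices $L$ such that $\Spec(L)$ is $P$-free. A non-empty connected finite poset is called a \emph{configuration}. A finite preordered set is \emph{acyclic} if it is a poset whose Hasse diagram, as an undirected graph, has no cycle.

Ball, Pultr and Sichler studied two questions about a configuration $P$.
\begin{enumerate}
\item Is $\Forb(P)$ first-order axiomatizable?
\item Is $P$ \emph{coproductive}, that is, is every coproduct of $P$-free Priestley spaces $P$-free? By \eqref{duality}, this asks whether $\Forb(P)$ is closed under products.
\end{enumerate}
The difficulty in (b) is that an infinite coproduct is a compactification of the disjoint union, and the added points may form patterns that occur in no summand.

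Both answers are positive for acyclic configurations \cite{BP,Trees}, and these authors expected that there are no further examples. They confirmed this for configurations with a greatest element \cite{Conf}, for the $n$-crowns with $n\ge3$ \cite{Trees}, for the $2$-crown \cite{Crown}, and for a large class of other configurations \cite{More}. The general case is left open in \cite{More}, and we know of no later solution. In Theorem \ref{main} we prove that both answers are negative for \emph{every} configuration that is not acyclic. We also answer (a) for disconnected posets.

A related construction appears in the study by Facchini, Finocchiaro and Gran \cite{FFG} of the reflection
\begin{equation}\label{reflection}
F\colon \mathsf{PreOrd}\longrightarrow\mathsf{ParOrd}
\end{equation}
of preorders into partial orders, which identifies $p$ and $q$ whenever $p\le q\le p$. To obtain a monotone-light factorization system, they show that any preorder is the codomain of an effective descent morphism from a partial order. In other words, the cycles $p\le q\le p$ can be removed by passing to a larger object in which chains still lift. We use their construction for these cycles (Proposition \ref{clusters}) and other constructions for the cycles of a Hasse diagram, and we ask that chains still lift after the domain has been coloured with $k$ colours. We call such maps \emph{$k$-robust}. Theorem \ref{cover} says that a finite preorder $P$ which is not acyclic receives, for each $k$, a $k$-robust map from a finite $P$-free poset. In an ultraproduct these maps produce a copy of $P$ in a preordered Stone space (Proposition \ref{limit}), and the reflection \eqref{reflection} carries this copy to a Priestley space. The same argument classifies the finite preorders that can be forbidden in the duals of closure algebras (Theorem \ref{closure}).

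The main new step concerns posets which have cycles but are contained in acyclic posets. The smallest is the $2$-crown, shown here next to an acyclic poset containing it:
\begin{equation}\label{crown}
\vcenter{\xymatrix@R=28pt@C=28pt{ b_1 \ar@{-}[d]\ar@{-}[dr] & b_2 \ar@{-}[d]\ar@{-}[dl]\\ a & c}}
\qquad\qquad
\vcenter{\xymatrix@R=7pt@C=10pt{ b_1\ar@{-}[dr] && b_2\ar@{-}[dl]\\ & m \ar@{-}[dl]\ar@{-}[dr] & \\ a && c}}
\end{equation}
Such a poset cannot be excluded merely by removing all short cycles from a Hasse diagram. We open up just one of its cycles, and exclude all copies of it by an extremal argument (Proposition \ref{free}).

Some other ingredients have precedents. Replacing a class of equivalent points by a chain is close to Segerberg's bulldozing \cite{Seg}. Large girth combined with large chromatic number is a familiar tool in homomorphism duality, where trees also mark the dividing line \cite{NT}, and in algebraic logic \cite{GHV}. Our Proposition \ref{girth} is of this kind, and it overlaps with the cases treated in \cite{Conf,Trees,More}. The enumeration used in Proposition \ref{free} is a variant of the maximum cardinality search of Tarjan and Yannakakis \cite{TY}.

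\section{Descent with colours for finite preorders.}

We write $\dn x=\{y\mid y\le x\}$ and $\up x=\{y\mid x\le y\}$. An \emph{upper neighbour} of $x$ in a finite poset is an element $y>x$ joined to $x$ in the Hasse diagram, and \emph{lower neighbours} are defined dually. A subset of a poset is \emph{connected} if its comparability graph is connected.

By \cite[Proposition 3.4]{JS}, a monotone map $\pi\colon X\to P$ of preordered sets is an effective descent morphism if and only if every chain $p_1\le p_2\le p_3$ in $P$ is the image of a chain $x_1\le x_2\le x_3$ in $X$. This lifting property is all that we use, so it may be taken as a definition.

\begin{definition}
Let $k\ge1$. A monotone map $\pi\colon X\to P$ is \emph{$k$-robust} if, for every map $\chi$ from $X$ to a set $\Lambda$ of at most $k$ colours, there is a map $\gamma\colon P\to\Lambda$ such that the restriction of $\pi$ to
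$$X_\gamma=\{x\in X\mid \chi(x)=\gamma(\pi x)\}$$
is an effective descent morphism onto $P$.
\end{definition}

Thus the $1$-robust maps are the effective descent morphisms. Our first construction is the lexicographic one of \cite[Section 2]{FFG}, with a longer chain in place of $\{1,2,3\}$.

\begin{proposition}\label{clusters}
For every finite preordered set $P$ and every $k$, there is a $k$-robust map $X\to P$ with $X$ a finite poset.
\end{proposition}
\begin{proof}
Let $n=2k^{|P|}+1$ and $X=P\times\{1,\dots,n\}$. Put $(p,i)<(q,j)$ when $p\le q$ and, in addition, $q\not\le p$ or $i<j$. This relation is irreflexive and transitive, and the projection onto $P$ is monotone. Given a colouring $\chi$, there are $i_1<i_2<i_3$ for which the three maps $\chi(-,i_r)$ coincide. Call this map $\gamma$. Any chain $p_1\le p_2\le p_3$ lifts to the chain $(p_1,i_1)<(p_2,i_2)<(p_3,i_3)$ in $X_\gamma$.
\end{proof}

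For the next construction we need a theorem of Erd\H os and Hajnal \cite{EH}. For all integers $r\ge2$ and $g,\ell\ge1$ there is a finite hypergraph, all of whose edges have $r$ vertices, with two properties: every colouring of its vertices with at most $\ell$ colours has a monochromatic edge, and its vertex--edge incidence graph has no cycle of length at most $2g$.

\begin{proposition}\label{girth}
Let $P$ be a finite poset that has no copy in any finite acyclic poset. For every $k$ there is a $k$-robust map $X\to P$ with $X$ a finite $P$-free poset.
\end{proposition}
\begin{proof}
Let $W$ be the set of pairs $(C,p)$, where $C$ is a maximal chain of $P$ and $p\in C$. Choose a hypergraph as above, with vertex set $V$, for $r=|W|$, $g=|P|^3$ and $\ell=k^{|P|}$. For each of its edges $h$, fix a bijection $(C,p)\mapsto h(C,p)$ from $W$ onto $h$.

Define a directed multigraph $\Gamma$ on $X=P\times V$ as follows. For every edge $h$, every maximal chain $C$ and all consecutive elements $p<q$ of $C$, draw an arrow labelled $h$:
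$$(p,h(C,p))\longrightarrow(q,h(C,q)).$$
Order $X$ by reachability along arrows. The projection $\pi\colon X\to P$ increases strictly along arrows, so $X$ is a poset and $\pi$ is monotone.

Given a colouring $\chi$ of $X$ with at most $k$ colours, colour $v\in V$ by the map $\chi(-,v)$. Some edge $h$ is monochromatic, say of colour $\gamma$. Every maximal chain $C$ then lifts to the chain $\{(p,h(C,p))\mid p\in C\}$ in $X_\gamma$. Hence $\pi$ is $k$-robust.

We claim that $\Gamma$, with directions ignored, has no cycle of length at most $g$. The arrows with a given label form a disjoint union of paths, in which distinct vertices have distinct second coordinates. A cycle must therefore use more than one label. Cut a cycle of length at most $g$ into maximal arcs of constant label, with labels $h_1,\dots,h_t$ in cyclic order. Let $v_j$ be the second coordinate of the vertex where arc $j$ ends and arc $j+1$ begins. Then
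$$v_j\in h_j\cap h_{j+1},\qquad h_j\ne h_{j+1},\qquad v_{j-1}\ne v_j.$$
So $h_1,v_1,h_2,\dots,v_t,h_1$ is a closed walk without backtracking in the incidence graph. It contains a cycle of length at most $2t\le 2g$, which is impossible.

Suppose now that $f\colon P\to X$ is a copy. For each pair $p<q$ choose a directed path from $f(p)$ to $f(q)$. Each path has fewer than $|P|$ arrows, so there are at most $g$ arrows in all. By the claim, these paths and the points of $f(P)$ form a forest. Ordered by reachability along the chosen arrows, this forest is an acyclic poset $T$. The map $f\colon P\to T$ is monotone by the choice of the paths. It reflects the order because the order of $T$ is contained in that of $X$. This contradicts the assumption on $P$.
\end{proof}

\subsection*{Subposets of acyclic posets.}

We turn to the posets that are not acyclic but have a copy in an acyclic poset. The following structure is all that we shall need to know about them.

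\begin{definition}
A \emph{seam} in a finite poset $P$ consists of a down-set $A$, a non-empty subset $K\subseteq A$, two disjoint non-empty up-sets $U_1,U_2$ contained in $P\setminus A$, and an element $c\in P\setminus A$, such that:
\begin{enumerate}
\item for $y\in P\setminus A$, the set $\dn y\cap A$ is $K$ if $y\in U_1\cup U_2$, and is empty otherwise;
\item $c\le y$ for all $y\in U_1\cup U_2$.
\end{enumerate}
\end{definition}

By (a), $K$ is a down-set. For the $2$-crown in \eqref{crown} one can take $A=K=\{a\}$ and $U_r=\{b_r\}$.

\begin{lemma}\label{seam}
If a finite poset $P$ is not acyclic, but has a copy in a finite acyclic poset, then $P$ has a seam.
\end{lemma}
\begin{proof}
Regard $P$ as a subposet of an acyclic poset $T$ with as few elements as possible. Then $T\ne P$.

Suppose that some $m\in T\setminus P$ has at most one upper neighbour. The Hasse diagram of $T\setminus\{m\}$ is then contained in the graph obtained from that of $T$ by deleting $m$, or by contracting the edge from $m$ to its upper neighbour. This graph is a forest, against the choice of $T$. By this argument and its dual, every element of $T\setminus P$ has at least two upper and two lower neighbours. In particular, the minimal and the maximal elements of $T$ belong to $P$.

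Fix $m\in T\setminus P$, distinct lower neighbours $a,a'$ of $m$, and an upper neighbour $b$ of $m$. For any neighbour $w$ of $m$, let $T_w$ be the component of $w$ in the Hasse diagram of $T$ with the vertex $m$ deleted. Distinct neighbours give disjoint components. Moreover, $\dn w\subseteq T_w$ if $w<m$, and $\up w\subseteq T_w$ if $w>m$.

The only edge between $T_a$ and its complement is $a<m$. An ascending path can therefore never enter $T_a$, and can leave it only by this edge. So $T_a$ is a down-set and, for $x\in T_a$ and $y\notin T_a$, we have $x\le y$ if and only if $x\le a$ and $m\le y$. Put
$$A=P\cap T_a,\qquad K=P\cap\dn a,\qquad U_1=P\cap\up b,\qquad U_2=P\cap\bigcup_{b'}\up b',$$
where $b'$ ranges over the upper neighbours of $m$ other than $b$. Let $c$ be a minimal element of $T$ below $a'$.

The sets $K,U_1,U_2$ are non-empty and $c\in P$, because $P$ contains the minimal and the maximal elements of $T$. Since the components $T_w$ are disjoint, the sets $A,U_1,U_2$ are pairwise disjoint and $c\notin A$. Finally $U_1\cup U_2=P\cap\up m$, as $m\notin P$. Conditions (a) and (b) follow.
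\end{proof}

Let $P$ have a seam, and let $n\ge2$. Write $N=\{1,\dots,n\}$, and let $M$ be the set of pairs $e=(e_1,e_2)\in N^2$ with $e_1\ne e_2$. On the disjoint union
$$P[n]=(A\times N)\sqcup\big((P\setminus A)\times M\big)$$
we define an order by listing the elements below each point:
\begin{equation}\label{order}
\begin{aligned}
\dn(y,i)&=\dn y\times\{i\} &&\text{if } y\in A,\\
\dn(y,e)&=\big((\dn y\setminus A)\times\{e\}\big)\cup\big(K\times\{e_r\}\big) &&\text{if } y\in U_r,\ r=1,2,\\
\dn(y,e)&=\dn y\times\{e\} &&\text{if } y\notin A\cup U_1\cup U_2.
\end{aligned}
\end{equation}
The relation is reflexive. It is transitive because $A$ and $K$ are down-sets and $U_1,U_2$ are up-sets. By condition (a), the projection $\pi\colon P[n]\to P$ has the following property:
\begin{equation}\label{fibration}
\pi \text{ maps } \dn x \text{ bijectively onto } \dn\pi x,\text{ for every } x\in P[n].
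\end{equation}
That is, $\pi$ is a discrete fibration. It follows that $P[n]$ is a poset and that $\pi$ sends down-sets to down-sets.

\begin{lemma}\label{robust}
If $n>k^{|A|}$, then $\pi\colon P[n]\to P$ is $k$-robust.
\end{lemma}
\begin{proof}
Given a colouring $\chi$, there is $e\in M$ such that $\chi(y,e_1)=\chi(y,e_2)$ for all $y\in A$. Let $\gamma(y)$ be this common colour if $y\in A$, and let $\gamma(y)=\chi(y,e)$ otherwise. Then $P[n]_\gamma$ contains the down-set
$$Z=(A\times\{e_1,e_2\})\cup\big((P\setminus A)\times\{e\}\big),$$
which is mapped onto $P$. To lift a chain, lift its greatest element to $Z$ and proceed downwards by \eqref{fibration}.
\end{proof}

\begin{lemma}\label{local}
Let $E$ be a connected down-set of $P[n]$ on which $\pi$ is injective.
\begin{enumerate}
\item The set $\pi E$ does not meet both $U_1$ and $U_2$.
\item If $x\notin E$, $\pi x\in\pi E$ and $\dn x\cap E\ne\emptyset$, then there is $z\in P\setminus\pi E$ with
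$$|\dn z\cap\pi E|>|\dn x\cap E|.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $E$ contains $(y_1,e)$ and $(y_2,e')$, with $y_1\in U_1$ and $y_2\in U_2$. Then it contains $(c,e)$ and $(c,e')$, so $e=e'$. It therefore contains both $K\times\{e_1\}$ and $K\times\{e_2\}$. This contradicts injectivity, since $K\ne\emptyset$ and $e_1\ne e_2$.

(b) Call the sets $A\times\{i\}$ \emph{blocks of the first kind}, and the sets $(P\setminus A)\times\{e\}$ \emph{blocks of the second kind}. Two comparable elements in different blocks have the form $(w,e_r)<(y,e)$, with $w\in K$ and $y\in U_r$.

We first show that $E$ meets at most one block of each kind. If $E$ meets several blocks, then, by connectedness, each of them contains one member of such a pair lying in $E$. Since $E$ is a down-set, it then contains $K\times\{i\}$ whenever it meets $A\times\{i\}$, and it contains $(c,e)$ whenever it meets $(P\setminus A)\times\{e\}$. By injectivity there is at most one such $i$ and at most one such $e$.

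Now let $y=\pi x$, and let $x'\in E$ satisfy $\pi x'=y$. As $x\ne x'$, these points lie in different blocks of the same kind. So the block of $x$ is disjoint from $E$. Since $\dn x$ meets $E$, it follows from \eqref{order} that $y\in U_r$ for some $r$ and that $|\dn x\cap E|\le|K|$.

Choose $z\in U_{3-r}$. By (a) we have $z\notin\pi E$. Both $\dn z$ and $\dn y$ contain $K\cup\{c\}$, and $\dn y\subseteq\pi E$. Hence $|\dn z\cap\pi E|\ge|K|+1$.
\end{proof}

A copy of $P$ in $P[n]$ need not be a section of $\pi$, and it could be spread over many blocks. The next proof shows, by examining its points in a suitable order, that $\pi$ would nevertheless have to be injective on it.

\begin{proposition}\label{free}
If $P$ is a configuration with a seam, then $P[n]$ is $P$-free for every $n\ge2$.
\end{proposition}
\begin{proof}
Call a sequence $t_1,\dots,t_l$ in $P$ \emph{admissible} if $t_j\notin D_{j-1}$ for all $j$, where $D_j=\dn t_1\cup\dots\cup\dn t_j$ and $D_0=\emptyset$. Its \emph{score} is
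$$(o_1,s_1,\dots,o_l,s_l),\qquad o_j=|\dn t_j\cap D_{j-1}|,\qquad s_j=|\dn t_j|.$$
We compare scores lexicographically, a proper initial segment being smaller. There are finitely many admissible sequences, and we fix one, $t_1,\dots,t_l$, of greatest score.

This sequence cannot be prolonged, so $D_l=P$. Moreover, $o_j\ge1$ for $j\ge2$. Indeed, $D_{j-1}$ is a non-empty proper down-set of the connected poset $P$, so some $z\notin D_{j-1}$ lies above an element of $D_{j-1}$. If $o_j$ were $0$, the sequence $t_1,\dots,t_{j-1},z$ would have a greater score.

Suppose that $f\colon P\to P[n]$ is a copy. Put $x_j=f(t_j)$, $E_0=\emptyset$ and $E_j=\dn x_1\cup\dots\cup\dn x_j$. Since $f$ is injective and preserves and reflects the order,
\begin{equation}\label{bounds}
x_j\notin E_{j-1},\qquad |\dn x_j\cap E_{j-1}|\ge o_j,\qquad |\dn x_j|\ge s_j.
\end{equation}
In particular, $E_j$ is a connected down-set for every $j\ge1$. We prove the following by induction on $j\le l$:
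\begin{quote}
$\pi$ is injective on $E_j$, and $\pi x_1,\dots,\pi x_j$ is an admissible sequence with score $(o_1,s_1,\dots,o_j,s_j)$.
\end{quote}
There is nothing to prove for $j=0$. Assume the statement for $j-1$, and write $E=E_{j-1}$. By \eqref{fibration}, $\pi E=\dn\pi x_1\cup\dots\cup\dn\pi x_{j-1}$. Every $z\in P\setminus\pi E$ thus gives an admissible sequence $\pi x_1,\dots,\pi x_{j-1},z$. By maximality of the score,
\begin{equation}\label{maximal}
\big(|\dn z\cap\pi E|,\ |\dn z|\big)\le_{\mathrm{lex}}(o_j,s_j)\qquad\text{for all } z\in P\setminus\pi E.
\end{equation}

Let $y=\pi x_j$ and $O=\dn x_j\cap E$. If $y\in\pi E$, then $j\ge2$, so $|O|\ge o_j\ge1$. Lemma \ref{local}(b) then gives $z\notin\pi E$ with $|\dn z\cap\pi E|>o_j$, contradicting \eqref{maximal}. Hence $y\notin\pi E$.

We have $\pi O\subseteq\dn y\cap\pi E$. By \eqref{fibration} and \eqref{bounds},
$$|\dn y\cap\pi E|\ge|\pi O|=|O|\ge o_j,\qquad |\dn y|=|\dn x_j|\ge s_j.$$
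By \eqref{maximal}, applied to $z=y$, all these inequalities are equalities. This proves the assertion about the score, and shows that $\pi O=\dn y\cap\pi E$.

It remains to check injectivity on $E_j=E\cup\dn x_j$. Let $u\in\dn x_j$ and $v\in E$ satisfy $\pi u=\pi v$. Then $\pi u\in\dn y\cap\pi E=\pi O$. As $\pi$ is injective on $\dn x_j$, we get $u\in O\subseteq E$. As $\pi$ is injective on $E$, we get $u=v$. The induction is complete.

Since $D_l=P$, the set $E_l$ contains $f(P)$ and so has at least $|P|$ elements. Injectivity of $\pi$ on $E_l$ now gives $\pi E_l=P$, which contradicts Lemma \ref{local}(a).
\end{proof}

\begin{theorem}\label{cover}
Let $P$ be a finite preordered set that is not acyclic. For every $k$ there is a $k$-robust map $X\to P$ with $X$ a finite $P$-free poset.
\end{theorem}
\begin{proof}
If $P$ is not a poset, then every poset is $P$-free, and Proposition \ref{clusters} applies.

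Let $P$ be a poset, and let $Q$ be a component of $P$ that is not acyclic. There is a $k$-robust map $Y\to Q$ with $Y$ a finite $Q$-free poset. This is Proposition \ref{girth} if $Q$ has no copy in a finite acyclic poset. Otherwise it follows from Lemmas \ref{seam} and \ref{robust} and Proposition \ref{free}. Put $X=Y\sqcup(P\setminus Q)$, and extend the map $Y\to Q$ by the identity of $P\setminus Q$. The extension is $k$-robust, because each chain of $P$ lies in one component.

Suppose that $f\colon P\to X$ is a copy. Let $R$ be the union of those components of $P$ that contain a copy of $Q$, so that $Q\subseteq R$. Each of these components is sent by $f$ into a component of $X$ containing a copy of $Q$. As $Y$ is $Q$-free, $f$ maps $R$ injectively into $R\setminus Q$. This is impossible, since $R$ is finite.
\end{proof}

\section{First-order definability and coproducts of Priestley spaces.}

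All lattices in this section are bounded and distributive. For $a\in L$, we write $\hat a$ for the set of prime filters containing $a$. We use the following standard facts about Priestley duality \cite{DP}.
\begin{itemize}
\item The sets $\hat a$ are exactly the clopen up-sets of the compact space $\Spec(L)$, and $a\le b$ if and only if $\hat a\subseteq\hat b$.
\item The up-set generated by a closed set is closed, and every closed up-set is the intersection of the clopen up-sets containing it. The same holds for down-sets.
\item A surjective homomorphism $L\to L'$ gives a copy of $\Spec(L')$ in $\Spec(L)$.
\item If $\Up(X)$ is the lattice of up-sets of a finite poset $X$, then $\Spec(\Up(X))\cong X$.
\end{itemize}

It is convenient to pass through preorders. A \emph{closure algebra} is a Boolean algebra $B$ with an operator $\Diamond$ that preserves finite joins and satisfies $b\le\Diamond b=\Diamond\Diamond b$. Its \emph{dual} $S(B)$ is the Stone space of ultrafilters of $B$, with the preorder
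$$u\le v\iff \Diamond b\in u\ \text{ for all } b\in v$$
(see \cite{JT,Esa}). An element is \emph{closed} if it is fixed by $\Diamond$, and \emph{open} if its complement is closed. The open elements form a bounded sublattice $O(B)$.

For a finite preordered set $X$, the power set $\mathcal P(X)$ is a closure algebra in which $\Diamond$ sends a subset to the down-set it generates. Its dual is $X$, and its open elements are the up-sets.

The next lemma is well known \cite{Esa}. It says that the poset $\Spec(O(B))$ is the image of $S(B)$ under the reflection \eqref{reflection}.

\begin{lemma}\label{unit}
The map $\eta\colon S(B)\to\Spec(O(B))$ given by $\eta(u)=u\cap O(B)$ is surjective, and it preserves and reflects the preorder. Consequently, a finite poset has a copy in $S(B)$ if and only if it has a copy in $\Spec(O(B))$.
\end{lemma}
\begin{proof}
We have $u\le v$ exactly when every closed element of $v$ belongs to $u$. Taking complements, this means that $\eta(u)\subseteq\eta(v)$.

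Let $\mathfrak f$ be a prime filter of $O(B)$. The filter of $B$ generated by $\mathfrak f$ is disjoint from the ideal generated by $O(B)\setminus\mathfrak f$. An ultrafilter containing the former and missing the latter is sent to $\mathfrak f$.

A copy of a poset in $S(B)$ remains injective after composition with $\eta$, by antisymmetry. Conversely, a copy in $\Spec(O(B))$ can be lifted by choosing a preimage of each point.
\end{proof}

\begin{proposition}\label{limit}
Let $P$ be a non-empty finite preordered set. For each $n\ge1$, let $\pi_n\colon X_n\to P$ be an $n$-robust map with $X_n$ a finite poset. Let $\U$ be a non-principal ultrafilter on the positive integers.
\begin{enumerate}
\item The dual of the ultraproduct $B=\prod_{\U}\mathcal P(X_n)$ contains a copy of $P$.
\item If $P$ is a poset, then $\Spec\big(\prod_{\U}\Up(X_n)\big)$ contains a copy of $P$.
\end{enumerate}
\end{proposition}
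\begin{proof}
(a) Let $z_p\in B$ be the class of the sequence $(\pi_n^{-1}(p))_n$. The elements $z_p$ are pairwise disjoint, and $z_p\wedge\Diamond z_q=0$ whenever $p\not\le q$.

Let $\Lambda$ be a finite partition of $1$ in $B$. Call a map $\gamma\colon P\to\Lambda$ \emph{good} if
$$z_p\wedge\gamma(p)\wedge\Diamond\big(z_q\wedge\gamma(q)\big)\ne0\qquad\text{whenever } p\le q.$$
The existence of a good map for every partition into at most $k$ parts is a first-order statement with parameters $z_p$. It holds in $\mathcal P(X_n)$ for all $n\ge k$, by robustness. By \L o\'s's theorem it holds in $B$.

Let $Z_\Lambda\subseteq S(B)^P$ consist of the maps $\sigma$ for which there is a good $\gamma\colon P\to\Lambda$ with $z_p\wedge\gamma(p)\in\sigma(p)$ for all $p$. This set is closed and non-empty. If $\Lambda'$ refines $\Lambda$, a good map into $\Lambda'$ induces a good map into $\Lambda$, so $Z_{\Lambda'}\subseteq Z_\Lambda$. By compactness, some $\sigma$ belongs to all the sets $Z_\Lambda$.

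Since $z_p\in\sigma(p)$, the map $\sigma$ is injective. If $p\not\le q$, then $z_q\in\sigma(q)$ and $\Diamond z_q\notin\sigma(p)$, so $\sigma(p)\not\le\sigma(q)$.

Now let $p\le q$ and $b\in\sigma(q)$. Choose $\Lambda$ so that $b$ and $\Diamond b$ are joins of parts, and let $\gamma$ witness that $\sigma\in Z_\Lambda$. Then $\gamma(q)\le b$. Goodness gives $\gamma(p)\wedge\Diamond b\ne0$, whence $\gamma(p)\le\Diamond b$ and $\Diamond b\in\sigma(p)$. Thus $\sigma(p)\le\sigma(q)$.

(b) By \L o\'s's theorem, $O(B)\cong\prod_{\U}\Up(X_n)$. Apply Lemma \ref{unit}.
\end{proof}

For connected $P$, the axiomatizability of $\Forb(P)$ in the next statement is due to Ball, Pultr and Sichler \cite{Trees}. We include a proof that also covers the disconnected case.

\begin{proposition}\label{sentence}
If $P$ is non-empty and acyclic, then $\Forb(P)$ is defined by a single first-order sentence.
\end{proposition}
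\begin{proof}
For a family $u=(u_p)_{p\in P}$ in a lattice $L$, consider the clopen sets
$$A_q=\bigcap_{p\le q}\hat u_p\ \setminus\ \bigcup_{p\not\le q}\hat u_p .$$
Call a monotone map $\sigma\colon P\to\Spec(L)$ a \emph{realization} of $u$ if $\sigma(q)\in A_q$ for all $q$. A realization reflects the order, so it is a copy of $P$. Conversely, let $\sigma$ be a copy. For $p\not\le q$ choose $u_{pq}\in\sigma(p)\setminus\sigma(q)$. Then $\sigma$ realizes the family $u_p=\bigwedge_q u_{pq}$. So $L\in\Forb(P)$ if and only if no family has a realization.

Choose a root in each component of the Hasse diagram. Call a non-root \emph{low} or \emph{high} according as it is below or above its parent. Given elements $w_q\in L$ indexed by the non-roots, put $W_q=\hat w_q$ if $q$ is low, and $W_q=\Spec(L)\setminus\hat w_q$ if $q$ is high. Set
$$G_q=A_q\cap\bigcap_{r\text{ child of }q}W_r .$$
We claim that $u$ has no realization if and only if the $w_q$ can be chosen so that
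\begin{equation}\label{certificate}
G_q\subseteq W_q\ \text{ for every non-root } q,\qquad G_q=\emptyset\ \text{ for some root } q.
\end{equation}
Each inclusion or equality in \eqref{certificate} is an inequality between a finite meet and a finite join of the elements $u_p$ and $w_r$. The claim therefore gives a sentence of the form $\forall u\,\exists w$ defining $\Forb(P)$.

Suppose that \eqref{certificate} holds and that $\sigma$ is a realization. If $r$ is a child of $q$ and $\sigma(r)\in W_r$, then $\sigma(q)\in W_r$, since $W_r$ is an up-set for low $r$ and a down-set for high $r$. By induction from the leaves, $\sigma(q)\in G_q$ for all $q$. This is impossible at the root for which $G_q=\emptyset$.

Conversely, define closed sets, starting from the leaves, by
$$C_q=A_q\cap\bigcap_{r\text{ child of }q}H_r,$$
where $H_r$ is the up-set generated by $C_r$ if $r$ is low, and the down-set generated by $C_r$ if $r$ is high. If $C_q\ne\emptyset$ for every root $q$, we obtain a realization by choosing points of the sets $C_q$ successively, moving away from the roots. So if there is no realization, then $C_q=\emptyset$ for some root $q$.

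Each $H_r$ is a directed intersection of sets of the form allowed for $W_r$. By compactness we can choose $W_r\supseteq H_r$, for the children $r$ of this root $q$, so that $G_q=\emptyset$. Once $W_r\supseteq H_r$ has been chosen, $C_r$ lies in the open set $W_r$. Compactness then provides $W_s\supseteq H_s$, for the children $s$ of $r$, such that $G_r\subseteq W_r$. We continue in this way to the leaves, and take $W_r=\Spec(L)$ in the other components. This gives \eqref{certificate}.
\end{proof}

\begin{theorem}\label{main}
For a non-empty finite poset $P$, the following conditions are equivalent:
\begin{enumerate}
\item $P$ is acyclic;
\item $\Forb(P)$ is defined by a single first-order sentence;
\item $\Forb(P)$ is first-order axiomatizable;
\item every ultraproduct of finite members of $\Forb(P)$ belongs to $\Forb(P)$.
\end{enumerate}
If $P$ is connected, they are also equivalent to each of the following:
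\begin{enumerate}
\setcounter{enumi}{4}
\item $P$ is coproductive;
\item every coproduct in $\mathsf{Pries}$ of countably many finite $P$-free posets is $P$-free;
\item $\Forb(P)$ is closed under ultrapowers.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is Proposition \ref{sentence}. The implications (b)$\Rightarrow$(c) and (e)$\Rightarrow$(f) are immediate, and (c) implies (d) and (g) by \L o\'s's theorem.

Next we prove (c)$\Rightarrow$(e) for connected $P$, using the decomposition of a coproduct found by Koubek and Sichler \cite{KS}. Let $L_i\in\Forb(P)$ for $i\in I$. For $J\subseteq I$, let $\delta_J\in\prod_i L_i$ be the family equal to $1$ on $J$ and to $0$ elsewhere. A prime filter $\mathfrak f$ of the product determines the ultrafilter $\{J\mid\delta_J\in\mathfrak f\}$ on $I$, and comparable prime filters determine the same ultrafilter. All the points of a copy of $P$ would therefore determine one ultrafilter $\mathcal V$.

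If $a$ and $b$ agree on some $J\in\mathcal V$, then $a\wedge\delta_J=b\wedge\delta_J$, so each of these prime filters contains $a$ if and only if it contains $b$. They thus come from prime filters of $\prod_{\mathcal V}L_i$, and give a copy of $P$ in its spectrum. This is excluded by (c).

Assume now that $P$ is not acyclic. We show that (d) and (f) fail, and that (g) fails if $P$ is connected. By Theorem \ref{cover} there are $n$-robust maps $X_n\to P$ with $X_n$ a finite $P$-free poset. The finite lattices $L_n=\Up(X_n)$ belong to $\Forb(P)$, whereas $\prod_{\U}L_n$ does not, by Proposition \ref{limit}. So (d) fails. The product $\prod_n L_n$ maps onto this ultraproduct, so (f) fails as well.

Finally, let $P$ be connected, and let $L\subseteq\prod_nL_n$ be the sublattice of sequences that are eventually $0$ or eventually $1$. The prime filters of $L$ containing $\delta_{\{n\}}$ form a copy of $X_n$. There is just one further prime filter, consisting of the sequences that are eventually $1$. Comparable prime filters contain the same complemented elements. Hence the poset $\Spec(L)$ is the disjoint union of the posets $X_n$ and one point. As $P$ is connected and has more than one element, $L\in\Forb(P)$.

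On the other hand, the projections $L\to L_n$ are surjective, and induce a surjection from the ultrapower $\prod_{\U}L$ onto $\prod_{\U}L_n$. So this ultrapower is not in $\Forb(P)$, and (g) fails.
\end{proof}

In particular, for every configuration $P$ with a cycle there are two elementarily equivalent lattices of which exactly one has a copy of $P$ in its spectrum.

\begin{corollary}
Let $P$ be a non-empty finite poset. The class of Heyting algebras with $P$-free spectrum is first-order axiomatizable if and only if $P$ is acyclic. If $P$ is connected, this class is closed under products if and only if $P$ is acyclic. The same statements hold for bi-Heyting algebras.
\end{corollary}
\begin{proof}
Products and ultraproducts commute with taking the underlying lattice, so the positive assertions follow from Theorem \ref{main}. The negative ones follow from the failure of (d) and (f), since every finite distributive lattice is a bi-Heyting algebra.
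\end{proof}

\begin{remark}
The maps constructed in Theorem \ref{cover} for a poset $P$ are strictly increasing. The finite posets $X_n$ used above therefore have the same height as $P$.
\end{remark}

\subsection*{Closure algebras.}

The dual of a closure algebra may contain distinct equivalent points. In this setting one can try to forbid any finite preordered set or, equivalently, any finite topological space. This produces no new axiomatizable cases.

\begin{theorem}\label{closure}
Let $P$ be a non-empty finite preordered set. The class of closure algebras $B$ such that $S(B)$ is $P$-free is first-order axiomatizable if and only if $P$ is an acyclic poset. In that case a single sentence suffices.
\end{theorem}
\begin{proof}
Let $P$ be an acyclic poset. By Lemma \ref{unit}, $S(B)$ is $P$-free if and only if $O(B)\in\Forb(P)$. The sentence of Proposition \ref{sentence}, with its quantifiers restricted to open elements, therefore defines the class.

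Otherwise, Theorem \ref{cover} provides $n$-robust maps $X_n\to P$ from finite $P$-free posets. The closure algebras $\mathcal P(X_n)$ belong to the class, and their ultraproduct does not, by Proposition \ref{limit}(a).
\end{proof}

\begin{remark}
Our results concern one forbidden poset at a time. For a finite family $P_1,\dots,P_m$, Proposition \ref{limit} shows that $\bigcap_j\Forb(P_j)$ is not axiomatizable as soon as some $P_i$ receives, for every $k$, a $k$-robust map from a finite poset that is $P_j$-free for all $j$. We do not know an explicit description of the families for which this intersection is axiomatizable.
\end{remark}

\end{document}
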